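\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\su}{\subset}

\begin{document}

\title[An integral test for special points]{An exact integral test for special points in continuous Kakeya type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of a moving curve is special if it sweeps a set of positive area that the rest of the curve never touches. We prove that an interior point $q$ of a $C^2$ arc is special for some continuous rigid motion if and only if $\int_0\frac{\log r}{\log\psi(r)}\frac{dr}r<\infty$, where $\psi(r)$ is the deviation of the arc from its osculating circle within distance $r$ of $q$. The motion can have modulus of continuity $\omega$ if and only if $\int_0\big(\frac{\log\omega(\de)}{\log\de}\big)^2\frac{d\de}\de<\infty$. The same condition governs the strong Kakeya property of punctured lines and of circles with two antipodal points removed. We also prove Cunningham's bird theorem for a one-point body with no exceptional set, and we find the exact order of the least area swept by a circle with two small antipodal gaps along a path of given length.
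\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background and the main results}
Besicovitch \cite{Be} showed that a needle can be turned around in an arbitrarily small area. A planar set has the \emph{strong Kakeya property} if it can be carried between any two positions in an arbitrarily small area. By a theorem of Cs\"ornyei, H\'era and Laczkovich \cite{CHL}, a nondegenerate continuum with this property is a segment or a circular arc. Short arcs do have it (H\'era and Laczkovich \cite{HL}), and so does a circle with two antipodal gaps (Chang and Cs\"ornyei \cite{CC}). In a similar spirit, Cunningham \cite{Cu} moved a \emph{bird}, that is, a segment with a marked subsegment as its body, so that the body covers a given bounded set and the wings sweep a small area.

Joseph, Keleti, K\"ok\'enyesi, M\'ath\'e and Schmidt \cite{J} discovered that the gaps and the body can be shrunk to points. They proved the strong Kakeya property for a circle minus two antipodal points, and for a punctured line when area is replaced by a finite absolutely continuous measure. They also showed that a one-point body can cover all but $\eps$ of the area of a bounded set. These results are continuous counterparts of Nikodym's set \cite{Ni}; for Nikodym sets of curves without the continuity requirement see \cite{CC,CCG}.

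Write $P[E]$ for the set swept by $E$ under a continuous rigid motion $P$. We call $q\in E$ \emph{special for $P$} if
\[
\big|P[\{q\}]\sm P[E\sm\{q\}]\big|>0.
\]
Each of the three results of \cite{J} produces a special point. Which points of which curves can be special, and how regular can the motion be? We answer both questions for interior points of $C^2$ arcs. Arcs are compact, simple and regular, and an osculating circle is allowed to be a line.

\begin{theorem}\label{t:curve}
Let $q$ be an interior point of a $C^2$ arc $E$. Let $\psi(r)$ be the largest distance from a point $z\in E$ with $|z-q|\le r$ to the osculating circle of $E$ at $q$. Then $q$ is special for some motion if and only if
\begin{equation}\label{e:psi}
\int_0\frac{\log r}{\log\psi(r)}\,\frac{dr}{r}<\infty .
\end{equation}
\end{theorem}

Only convergence at $0$ matters, and the integrand is $0$ where $\psi=0$. Thus segments and circular arcs are the only analytic arcs with an interior special point. Even contact of infinite order with a line is not enough. For $\alpha>1$, the origin can be special on the graph of $\exp(-\log^\alpha(1/|t|))$ exactly when $\alpha>2$.

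Let $\omega$ be a homeomorphism of $[0,\infty)$. A motion \emph{has modulus $\omega$} if the distance of $P(s)$ and $P(s')$ is at most a constant times $\omega(|s-s'|)$.

\begin{theorem}\label{t:modulus}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\displaystyle\int_0\Big(\frac{\log\omega(\de)}{\log\de}\Big)^2\frac{d\de}{\de}<\infty$.
\item Some interior point of some $C^2$ arc is special for a motion with modulus $\omega$.
\item Every interior point of a $C^2$ arc that satisfies \eqref{e:psi} is special for a motion with modulus $\omega$.
\item For every segment $E$, point $q\in E$, bounded set $S$ and $\eps>0$ there is a motion $P$ with modulus $\omega$ such that $S\su P[\{q\}]$ and $|P[E\sm\{q\}]|<\eps$.
\item A circle minus two antipodal points can be carried between any two positions in arbitrarily small area by motions with modulus $\omega$.
\item For every finite absolutely continuous measure $\mu$, a punctured line can be carried between any two positions in arbitrarily small $\mu$-measure by motions with modulus $\omega$.
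\end{enumerate}
\end{theorem}

In particular, none of these three results of \cite{J} can be realized by H\"older continuous motions. The modulus $\exp(-\log^\alpha(1/\de))$ is possible exactly when $\alpha<1/2$. Note also that in (d) the point covers the whole of $S$.

Our method also gives a sharp quantitative form of the theorem of Chang and Cs\"ornyei about the circle. Let $E_b$ be the unit circle about the origin with two antipodal open arcs of length $b$ removed.

\begin{theorem}\label{t:length}
There is a $b_0>0$ such that for all $0<b\le b_0$ and $L\ge2$ the infimum of $|P[E_b]|$, over paths $P$ of length at most $L$ from the identity to a unit translation, lies between two positive absolute constant multiples of
\[
\min\Big\{1,\frac{\log^2(1/b)}{\log L}\Big\}.
\]
\end{theorem}

For fixed $b$ this is an analogue of the bounds of C\'ordoba \cite{Co} and Keich \cite{Ke} for neighborhoods of Besicovitch sets.

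\subsection{About the proofs and the structure of the paper}
Section~\ref{s:prel} fixes the notation and reformulates the two integral conditions.

All our motions come from one explicit subdivision of triangles, described in Section~\ref{s:con}. It shortens the gap by a factor $1-\eps$ at a relative cost of $O(\eps^2)$ in area. It is a relative of Cunningham's sprouting \cite{Cu71}, which was adapted to circles in \cite{HL}. The device of stopping the curve while the deleted point slides along it is taken from \cite{J}.

Section~\ref{s:lower} contains the lower bounds. We attach to each point the first position of the curve that reaches it. These positions are ordered, and the order forces their parts at different distances from the special point to be almost orthogonal. C\'ordoba's $L^2$ argument \cite{Co} supplies the diagonal terms, but on its own it would give only the first power of $\log(1/b)$ in Theorem~\ref{t:length}. We also use a local version of the idea of \cite{CHL} that a set which moves cheaply must slide along itself.

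Theorems~\ref{t:curve} and~\ref{t:modulus} are proved in Section~\ref{s:main}, and Theorem~\ref{t:length} in Section~\ref{s:app}.

\subsection{AI declaration}
The results and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{s:prel}

We write $|X|$ for Lebesgue measure and $A\lesssim B$ for $A\le CB$. If $A\lesssim B\lesssim A$, we write $A\approx B$. A \emph{path}, or \emph{motion}, is a continuous map $P$ from a compact interval to the orientation-preserving isometries of $\R^2$, and $P[E]=\bigcup_sP(s)(E)$. As in \cite{J}, the distance of $x\mapsto R_\theta x+v$ and $x\mapsto R_{\theta'}x+v'$ is $|v-v'|$ plus the angular distance of $\theta$ and $\theta'$. Lengths of paths refer to this metric.

\begin{definition}
A nondecreasing function $\phi\ge0$ with $\phi(0+)=0$ is \emph{thin} if it satisfies \eqref{e:psi} in place of $\psi$.
\end{definition}

\begin{lemma}\label{l:thin}
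\begin{enumerate}[(a)]
\item For any $c>0$ and $0<\gamma<1$, the function $\phi$ is thin if and only if a tail of $\sum_k k/\log(1/\phi(c\gamma^k))$ converges. Thinness passes to sums, constant multiples, positive powers and smaller functions. A thin function is $o(r^m)$ for every $m$.
\item Condition (a) of Theorem~\ref{t:modulus} holds if and only if $\omega^{-1}$ is thin.
\item If $\phi$ is thin, there are $\eps_n>0$ with $\sum\eps_n^2$ as small as we wish such that $\la_n=\prod_{j\le n}(1-\eps_j)$ tends to $0$ and $\phi(\la_n)\le400^{-n}$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Lambda(u)=\log(1/\phi(e^{-u}))$ is nondecreasing, and $\phi$ is thin exactly when $\int^\infty u\,du/\Lambda(u)<\infty$. In that case $u^2/\Lambda(u)\to0$. This gives (a).

Put $U(v)=\sup\{u:\Lambda(u)\le v\}$. Integrating $u/v^2$ over $\{\Lambda(u)\le v\}$ in both orders shows that $\phi$ is thin exactly when $\int^\infty U(v)^2v^{-2}\,dv<\infty$. For $\phi=\omega^{-1}$ we have $U(v)=\log(1/\omega(e^{-v}))$, which gives (b).

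For (c), let $\eps_j=3(1+U(12j))/j$ for $j\ge j_0$, where $j_0$ is large, and take the earlier terms very small. For large $n$ we have $\log(1/\la_n)\ge\sum_{n/2\le j\le n}\eps_j>U(6n)$. Hence $\phi(\la_n)<e^{-6n}<400^{-n}$.
\end{proof}

A $C^1$ function $D$ on an interval $I$ is \emph{almost affine} if either $D'\equiv0$, or $1/2\le D'(t)/D'(t')\le2$ for all $t,t'\in I$. Suppose that two graphs over $I$ have slopes in $[-1,1]$ and the same constant curvature $\kappa$. Both solve $y''=\kappa(1+y'^2)^{3/2}$, so their difference satisfies
\begin{equation}\label{e:aff}
|D''|\le5|\kappa|\,|D'|.
\end{equation}
In particular $D$ is almost affine if $|\kappa|\,|I|\le1/10$.

\section{Construction}\label{s:con}

We treat lines and unit circles together. Put $\nu(\theta)=(\sin\theta,\cos\theta)$, and regard $p\in\R^2$ also as the function $p(\theta)=\langle p,\nu(\theta)\rangle$. The \emph{curve of $p$} is parametrized by
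\[
\Phi(p,\theta)=\begin{cases}
p+\nu(\theta)&\text{in the circular case,}\\
(\tan\theta,\ p(\theta)/\cos\theta),\quad|\theta|<\pi/2,&\text{in the linear case.}
\end{cases}
\]
Let $\rho(p,\theta)$ be the orientation-preserving isometry that takes the oriented curve of $0$ to that of $p$ and takes $\Phi(0,0)$ to $\Phi(p,\theta)$. It depends smoothly on $(p,\theta)$.

\begin{definition}
A \emph{triangle} $T=(p,p',J)$ consists of two \emph{sides} $p,p'$ and a closed interval $J=J_T$ of length less than $\pi$, the \emph{window}. We require that the functions $p,p'$ agree at an endpoint of $J$, the \emph{apex}. Put $d(T)=|p-p'|$. We identify $T$ with the region between the graphs of $p$ and $p'$ over $J$. The \emph{wings} $W(T)$ are the region between the same graphs over the complement of $J+\pi\Z$, with $\theta$ taken modulo $2\pi$.
\end{definition}

Given $0<\eps\le1/10$, we cut $T$ as follows. Translate or reflect $\theta$, subtract $p$ and multiply by a constant, so that $T=(0,\sin,[0,\la])$. Let
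\[
A(\theta)=\frac{\sin\la}{2\sin((1-\eps)\la)}\,\sin(\theta-\eps\la),\qquad B=\sin-A,\qquad J'=[\eps\la,\la].
\]
Then $(B-A)(\theta)=\tau\sin(\la-\theta)$, where $\tau=\sin(\eps\la)/\sin((1-\eps)\la)\le1$. Define
\begin{gather*}
T_1=(0,A,J'),\qquad T_2=(A,B,J'),\qquad T_3=(B,\sin,J'),\\
T_0=(0,\sin,[0,\eps\la]),\qquad T_*=(A,B,J).
\end{gather*}
In words, we cut off the tip $T_0$ and join both ends of the cut to the midpoint of the base. The triangle $T_*$ is the middle piece extended to the full window.

\begin{lemma}\label{l:cut}
With absolute implied constants, the following hold.
\begin{enumerate}[(a)]
\item $T_0,\dots,T_3$ tile $T$. Also $T\su T_1\cup T_*\cup T_3$ and $|T_*\sm T|\lesssim\eps^2|T|$.
\item $A(\theta)$ and $B(\theta)$ lie between the sides of $T$ unless $\theta$ is within $2\eps\la$ of the apex modulo $\pi$.
\item $|W(T_i)\sm W(T)|\lesssim\eps^2|T|$ for $i=1,2,3,*$, and $|W(T_0)\sm W(T)|\le2|T|$.
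\item $d(T_1)=d(T_3)\le\frac59d(T)$, $\ d(T_2)=d(T_*)=\tau d(T)$ and $|T_*|=\tau|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By concavity of the sine, the coefficient in $A$ is at most $1/(2-2\eps)\le5/9$. This gives (d). The ratio $\sin(\theta-\eps\la)/\sin\theta$ increases on $[\eps\la,\pi-2\eps\la]$ from $0$ to $\sin(3\eps\la)/\sin(2\eps\la)\le3/2$. So $0\le A\le\sin$ there, which gives (b).

On $J'$ we have $0\le A\le B\le\sin$. On $[0,\eps\la]$ we have $A\le0$ and $B\ge\sin$. For $|\theta|\le2\eps\la$ all these functions are $O(\eps\la)$, while $|T|=1-\cos\la\approx\la^2$. Together with (b), these facts give (a) and (c).
\end{proof}

To cover all of $T$ using only shorter windows, we also cut $U=T_*$ and $V=U_*$. The nine \emph{children} of $T$ are
\[
T_1,\ U_1,\ V_0,\ \overline V_0,\ V_1,\ V_2,\ V_3,\ U_3,\ T_3,
\]
where $\overline V_0$ is $V_0$ with its sides exchanged. Each child begins with the side with which the previous one ends, so they lead from $p$ to $p'$. They cover $T$, and their windows are subintervals of $J$ of length at most $(1-\eps)\la$.

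Fix $\la^*<\pi$, and let constants depend on it. If $\la\le\la^*$, then $\tau\lesssim\eps$, so $|V|\lesssim\eps^2|T|$. For small $\eps$, Lemma~\ref{l:cut} shows that the children $T'$ satisfy $d(T')\le\frac59d(T)$ and
\begin{equation}\label{e:children}
\begin{gathered}
\sum|T'|\le(1+C\eps^2)|T|,\qquad \sum d(T')^2\le0.7\,d(T)^2,\\
|W(T')\sm W(T)|\lesssim\eps^2|T|.
\end{gathered}
\end{equation}

Now start from a triangle $T^0$ with window of length $\la\le\la^*$, and form the $n$th generation with $\eps=\eps_n$. We assume that $\Sigma=\sum\eps_n^2$ is small and that $\la_n=\prod_{j\le n}(1-\eps_j)\to0$. Windows of generation $n$ have length at most $\la\la_n$. Below, $2J$ is the concentric double of $J$.

\begin{lemma}\label{l:path}
There are a continuous map $s\mapsto(p_s,\theta_s)$ on $I_{T^0}=[0,1]$, and for each triangle $T$ of generation $n$ an interval $I_T$ of length $19^{-n}$, with the following properties.
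\begin{enumerate}[(a)]
\item On $I_T$, $p_s$ goes from the first side of $T$ to the second and stays within $O(d(T))$ of them. Its graph lies between the sides outside $2J_T+\pi\Z$, and $\theta_s\in J_T$.
\item The points $(\theta_s,p_s(\theta_s))$, $s\in I_T$, cover $T$.
\item $p_s$ is constant on each component of the complement of the intervals of generation $n$.
\item If $|s-s'|\le19^{-n}$, then $|p_s-p_{s'}|+|\theta_s-\theta_{s'}|\le C(T^0)\la_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the two ends of $I_T$ let $p_s$ be the two sides of $T$, and let $\theta_s$ be the midpoint of $J_T$. Divide $I_T$ into $19$ equal parts and give the even-numbered ones to the children. On each of the other parts let $p_s$ be constant and $\theta_s$ affine. Since $d(T)$ decreases geometrically and the nested windows shrink, the map extends continuously to $[0,1]$. Property (c) is clear.

Nested windows have nested doubles, so Lemma~\ref{l:cut}(b) gives (a). Every point of $T$ lies in an infinite chain of descendants of $T$, which gives (b).

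An interval $[i19^{-n},(i+1)19^{-n}]$ is either some $I_T$, or it lies in an affine piece of length $19^{-j}$ with $j\le n$. In the first case the oscillation is $O(\la_n+(5/9)^n)$. In the second it is $O(19^{j-n}\la_{j-1})$. Since $\la_{i+1}\ge0.9\la_i$, we get (d).
\end{proof}

Next we transfer the estimates to the plane. Put
\begin{align*}
\W(T)&=\{\Phi(p'',\theta):p''\in[p,p'],\ \theta\notin J_T+\pi\Z\},\qquad \W=\bigcup_T\W(T),\\
X(T)&=\{\Phi(p_s,\theta):s\in I_T,\ \theta\notin2J_T+\pi\Z\}.
\end{align*}
In the circular case we assume that $d(T^0)$ is small. In the linear case we intersect all sets with a fixed vertical strip, and we let constants depend on the strip and on a bound for the sides of $T^0$.

\begin{lemma}\label{l:area}
The following hold, and in the linear case the terms $d(\cdot)^2$ can be omitted.
\begin{enumerate}[(a)]
\item $|\W\sm\W(T^0)|\lesssim\Sigma\,|T^0|+d(T^0)^2$.
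\item For $0\le\varrho\le1/2$, the $\varrho$-neighborhood of $X(T)$ lies in $\W(T)$ apart from a set of area $O(d(T)^2+\varrho)$.
\item The set $\{\Phi(p_s,\theta):s\in[0,1],\ \theta\notin\theta_s+\pi\Z\}$ lies in $\W$ apart from a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
In the linear case $\W(T)$ is the image of $W(T)$ under $(\theta,y)\mapsto(\tan\theta,y/\cos\theta)$. It contains $X(T)$ and consists of at most two convex polygons of bounded perimeter.

In the circular case let $T=(p,p',J)$ and $d=d(T)$. Use the polar coordinates $\Psi(\theta,y)=p+(1+y-p(\theta))\nu(\theta)$. If $|p''-p|\lesssim d$, then in these coordinates the curve of $p''$ is a graph $y=p''(\theta)+O(d^2)$, and the point $\Phi(p'',\theta)$ has polar angle $\theta+O(d)$. The vertical sections of $W(T)$ have length at most $d$. Hence $\W(T)$ differs from $\Psi(W(T))$ by an area $O(d^2)$, and the same holds for the children of $T$. The $\varrho$-neighborhood of $X(T)$ is covered if we extend $W(T)$ by $O(d+\varrho)$ in $\theta$ and widen it by $O(d^2+\varrho)$.

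In both cases we obtain (b), and for each child $T'$ we obtain
\begin{equation}\label{e:transfer}
|\W(T')\sm\W(T)|\lesssim|W(T')\sm W(T)|+d(T)^2 ,
\end{equation}
without the last term in the linear case. By \eqref{e:children}, every generation has total area $O(|T^0|)$, and $\sum_Td(T)^2\lesssim d(T^0)^2$. Summing \eqref{e:transfer} gives (a).

Apart from countably many curves, each point of the set in (c) belongs to $X(T)$ for infinitely many $T$. So (c) follows from (b) and the Borel--Cantelli lemma.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{First positions}\label{s:first}
Let $e_s:I\to[-1,1]$, $s\in[0,1]$, be a continuous family of continuous functions on an interval $I$. Let $F$ be a compact set of positive area. Assume that each $x=(x_1,x_2)\in F$ lies above the graph of $e_0$ and on the graph of some $e_s$. Let $s(x)$ be the first such $s$, and put $\ell_x=e_{s(x)}$. We assume that $s(x)$ is continuous on $F$, which in our applications is arranged by Lusin's theorem. A point stays above the moving graph until it is reached, so
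\begin{equation}\label{e:order}
s(y)\le s(x)\quad\Longrightarrow\quad\ell_y(x_1)\le x_2 .
\end{equation}

Fix $0<\eta\le1/20$, and put $\gamma=\eta/1000$ and $r_k=\gamma^k$. In this subsection constants depend only on $\eta$. Let $1\le k_0\le K$, and suppose that $I$ contains the $r_{k_0-1}$-neighborhood of $x_1$ for all $x\in F$. For $k_0-1\le k\le K$ we are given nonincreasing numbers $\de_k\in(0,1]$ and functions $\ell_{x,k}$ on $I$. These depend continuously on $x$, their graphs pass through $x$, and
\begin{enumerate}[(A)]
\item $\ell_{y,k}-\ell_{x,k}$ is almost affine for all $x,y\in F$;
\item $|\ell_{x,k}(t)-\ell_x(t)|\le\de_k/20$ if $|t-x_1|\le r_k/8$;
\item $|\ell_{x,k}(t)-\ell_{x,j}(t)|\le\de_j$ if $j\le k$ and $|t-x_1|\le r_k$.
\end{enumerate}
For a moving line or circle one can simply take $\ell_{x,k}=\ell_x$. For $k_0\le k\le K$ define
\begin{gather*}
R_{x,k}=\{(t,v):\eta r_k\le|t-x_1|\le r_k,\ |v-\ell_{x,k}(t)|\le\de_k\},\\
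f_k=\frac1{r_k\de_k}\int_F\mathbf 1_{R_{x,k}}\,dx .
\end{gather*}

\begin{proposition}\label{p:L2}
Let $c_{k_0}\ge\dots\ge c_K>c_{K+1}=0$, and put
\[
\Gamma=\sum_kc_k,\qquad Q=\Gamma^2+\sum_k(c_k^2-c_{k+1}^2)\log(1/\de_k).
\]
Then $\|\sum_kc_kf_k\|_2^2\lesssim|F|\,Q$. Consequently, if a Borel set $Z$ satisfies $\int_Zf_k\ge c|F|$ for all $k$, then $|Z|\gtrsim c^2|F|\,\Gamma^2/Q$.
\end{proposition}

\begin{proof}
The last statement follows from the first by the Cauchy--Schwarz inequality. The hypotheses are symmetric under $t\mapsto-t$, so we may replace each $R_{x,k}$ by its right half. Summation by parts shows that for every nonincreasing sequence with $\de_j\le m_j\le2$,
\begin{equation}\label{e:abel}
\sum_{j=k_0}^Kc_j^2\Big(1+\log\frac{m_{j-1}}{m_j}\Big)\lesssim Q .
\end{equation}

A \emph{meeting} is a quadruple $(x,j,y,k)$ with $j\le k$ and $R_{x,j}\cap R_{y,k}\ne\emptyset$. In a meeting $|y_1-x_1|\le r_j$. Its \emph{weight} is $w=|R_{x,j}\cap R_{y,k}|/(r_j\de_jr_k\de_k)$. We have to show that
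\[
\sum_{j\le k}c_jc_k\iint w\,dx\,dy\lesssim|F|\,Q.
\]

\emph{Step 1: one meeting.} Put $D=\ell_{y,j}-\ell_{x,j}$ and $H=D(y_1)=y_2-\ell_{x,j}(y_1)$. If $z$ is the abscissa of a point of $R_{x,j}\cap R_{y,k}$, then $|D(z)|\le3\de_j$ by (C), and $u=z-y_1\in[\eta r_k,r_k]$.

Suppose that $|H|>6\de_j$. Then $|D'|\approx|H|/r_k$ by (A). So $x,j,y$ determine $k$ up to $O(1)$ choices, and the possible $z$ fill a length $O(\de_jr_k/|H|)$. Using the trivial bound $r_k$ for this length when $|H|\le6\de_j$, we get in all cases
\begin{equation}\label{e:weight}
w\lesssim\frac1{r_j(\de_j+|H|)} .
\end{equation}

Call the meeting \emph{low} if $|H|\le1000\de_{j-1}$, and \emph{high} otherwise. For fixed $x$ and $j$, the low meetings give
\[
\sum_kc_k\int w\,dy\lesssim\Gamma+c_j\big(1+\log(\de_{j-1}/\de_j)\big).
\]
By \eqref{e:abel}, their total contribution is $O(|F|Q)$.

For a high meeting let $h=y_2-\ell_x(y_1)$ be its \emph{height}. By (B) and (C), $|h-H|\le2\de_{j-1}$ and $|\ell_y(z)-\ell_x(z)|\le6\de_{j-1}$. In particular $w\lesssim1/(r_j|h|)$. For $|t-x_1|\le10r_j$, the function $\ell_y-\ell_x$ is within $\de_{j-1}$ of the almost affine function $\ell_{y,j-1}-\ell_{x,j-1}$. Therefore
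\begin{equation}\label{e:star}
(\ell_y-\ell_x)(t)=h\Big(\alpha-\alpha'\,\frac{t-y_1}{u}\Big)\qquad(|t-x_1|\le10r_j),
\end{equation}
where $\alpha,\alpha'\in[1/3,3]$ depend on $t$.

\emph{Step 2: the terms $k=j$.} Split the integral defining $f_j$ according to the value of $x_1$. At any point of the plane only an interval of values of length $r_j$ contributes. So by Cauchy--Schwarz,
\[
\|f_j\|_2^2\le r_j\int_F\int_{\{y\in F:\,y_1=x_1\}}w\,dy_2\,dx .
\]
The low meetings are again handled by \eqref{e:weight} and \eqref{e:abel}. In a high meeting with $y_1=x_1$, formula \eqref{e:star} shows that the first zero of $\ell_y-\ell_x$ to the right of $x_1$ lies at a distance between $\eta r_j/9$ and $9r_j$. Thus $x$ and $y$ determine $j=j(x,y)$, and $|h|>\de_{j-1}$. Hence $\int c_{j(x,y)}^2\,dh/|h|\lesssim Q$, by \eqref{e:abel} with $m_{k_0-1}=2$ and $m_i=\de_i$ for $i\ge k_0$. So $\sum c_j^2\|f_j\|_2^2\lesssim|F|Q$.

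From now on all meetings are high and have $k>j$. Then $y_1-x_1\ge\eta r_j/2$.

\emph{Step 3: negative heights.} Fix $x$. Let $a_j$ be the supremum of $\de_j$ and of the numbers $|h'|$, where $h'<0$ is the height of a meeting $(x,j',y',k')$ with $j'>j$. This sequence is nonincreasing. We claim that a meeting $(x,j,y,k)$ with $h<0$ satisfies
\begin{equation}\label{e:neg}
\gamma^{k-j}a_j\lesssim|h|\le a_{j-1}.
\end{equation}
The upper bound holds by definition. For the lower bound it is enough to consider a meeting $(x,j',y',k')$ as above with $|h'|\ge|h|$. Then $|h'|\ge998\de_{j-1}$, so the derivation of \eqref{e:star} applies to $y'$ on the whole interval $|t-x_1|\le10r_j$. Since $y_1-y_1'\ge10r_{j'}$, it gives $\ell_{y'}(y_1)>\ell_x(y_1)>y_2$. By \eqref{e:order} we get $s(y)<s(y')$, and then $\ell_y(y_1')\le y_2'$. This says that $(\ell_y-\ell_x)(y_1')\le h'$. Now \eqref{e:star} for $y$ yields $|h'|\lesssim|h|r_j/r_k$, which proves \eqref{e:neg}.

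By \eqref{e:neg}, if $\gamma^{m+1}a_j\le|h|<\gamma^ma_j$ with $m\ge0$, then $k\ge j+m-O(1)$. For $|h|\ge a_j$ we use $c_k\le c_j$. Altogether
\[
\sum_kc_k\int w\,dy\lesssim\Gamma+c_j\log(a_{j-1}/a_j),
\]
and \eqref{e:abel} bounds the total contribution by $O(|F|Q)$.

\emph{Step 4: small positive heights.} Let $b_j(x)$ be the supremum of $\de_j$ and of the numbers $\ell_v(t)-\ell_x(t)$, where
\[
v\in F,\qquad s(v)\le s(x),\qquad|v_1-x_1|\le r_j,\qquad0\le t-x_1\le\eta r_j/2 .
\]
This sequence is also nonincreasing in $j$. Consider a meeting with $h>0$. By \eqref{e:star} we have $\ell_y(x_1)>x_2$, so $s(x)<s(y)$. For $v$ as above, \eqref{e:order} shows that $\ell_v-\ell_x$ is at most $0$ at $x_1$ and at most $h$ at $y_1$. Between these points it is within $\de_{j-1}$ of a monotone function. Hence $b_j(x)\le2h$. So for fixed $x$ and $j$, the meetings with $0<h\le b_{j-1}(x)$ give
\[
\sum_kc_k\int w\,dy\lesssim c_j\log\big(2b_{j-1}(x)/b_j(x)\big),
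\]
and \eqref{e:abel} applies once more.

\emph{Step 5: heights $h>b_{j-1}(x)$.} This time fix $j,y,k$. Suppose that $x$ and $x'$ give such meetings, with heights $h$ and $h'$, and that $s(x')\le s(x)$. Put
\[
G=\ell_{x'}-\ell_x=(\ell_y-\ell_x)-(\ell_y-\ell_{x'}),\qquad t^*=y_1+r_j.
\]
Then $G(x_1)\le0$ by \eqref{e:order}, and $G(t^*)\le b_{j-1}(x)<h$.

By \eqref{e:star}, both $(\ell_y-\ell_x)(x_1)$ and $-(\ell_y-\ell_x)(t^*)$ are comparable to $hr_j/r_k$. The same is true for $\ell_y-\ell_{x'}$ at these two points, with $h'$ in place of $h$. So the two inequalities for $G$ give $h\lesssim h'$ and $h'\lesssim h$, respectively.

On $[y_1-r_j,t^*]$ the function $G$ is within $\de_{j-1}$ of an almost affine function. We have $|G(y_1)|=|h-h'|\lesssim h$, and $G\le h$ at a point on each side of $y_1$ at distance comparable to $r_j$. It follows that $|G|\lesssim h$ on the whole interval.

Thus all these meetings have height comparable to a single number $h_0$, and their points $x$ lie within $O(h_0)$ of a single graph over $[y_1-r_j,y_1]$. Therefore $\int w\,dx\lesssim1$, and the total contribution is $O(|F|\Gamma^2)$.
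\end{proof}

To use the proposition we need the swept set to fill a fixed part of the tubes $R_{x,k}$. This can be forced by the regularity of the motion or by the shape of the curve. The next lemma deals with the first possibility.

\begin{lemma}\label{l:time}
Let $Z$ be a Borel set disjoint from $F$. Suppose that $[0,1]$ can be split into $N$ intervals so that, during each of them, the points of the graph of $e_s$ that are not in $Z$ stay in one vertical strip of width $r_k/100$. If $\de_k\le2|F|/N$, then $\int_Zf_k\ge|F|/50$.
\end{lemma}

\begin{proof}
Split $F$ into sets $F_i$ according to the interval containing $s(x)$. Those with $|F_i|\ge|F|/(2N)$ make up at least half of $F$. Let $x$ belong to such an $F_i$. This set lies in its strip and has area at least $\de_k/4$, so it contains a point $y$ with $|y_2-\ell_x(y_1)|>\de_k$.

By (B) and the monotonicity of $\ell_{y,k}-\ell_{x,k}$, we have $|\ell_y-\ell_x|\ge0.8\de_k$ on one of the two intervals $r_k/20\le\pm(t-x_1)\le r_k/10$. Over that interval, the points between the two graphs are swept between the times $s(x)$ and $s(y)$. They lie outside the strip, so they belong to $Z$. Hence $|Z\cap R_{x,k}|\ge r_k\de_k/25$.
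\end{proof}

\subsection{Curves that cannot slide}\label{s:slide}
Let $E$ be the graph of a $C^2$ function $e$ with $e(0)=e'(0)=0$, and let $q$ be the origin. For small $r$ let $C_r$ be the function whose graph is the circular arc, or line, through the points of $E$ with abscissae $-r,0,r$. Put
\[
\beta(r)=\sup_{\varrho\le r}\ \max_{|t|\le\varrho}|e(t)-C_\varrho(t)|.
\]
We have $C_r=u_rt+v_r(t^2+C_r^2)$, where $u_r=o(r)$ and $v_r\to v_0=e''(0)/2$. In particular $\beta(r)=O(r^2)$. The pair $(0,v_0)$ gives the osculating circle. For $\varrho\le r$, subtracting two such equations gives
\[
(C_\varrho-C_r)\big(1-v_r(C_\varrho+C_r)\big)=(u_\varrho-u_r)t+(v_\varrho-v_r)(t^2+C_\varrho^2).
\]
Evaluating at $t=\pm\varrho$, where $C_\varrho=e$, we obtain
\begin{equation}\label{e:circles}
\max_{|t|\le8\varrho}|C_\varrho-C_r|\lesssim|u_\varrho-u_r|\varrho+|v_\varrho-v_r|\varrho^2\lesssim\max_{|t|\le r}|e-C_r| .
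\end{equation}
It follows that $\beta(r)\approx\max_{|t|\le r}|e-C_r|$. Moreover,
\begin{equation}\label{e:betapsi}
\text{if $\beta$ is thin, then $\psi$ is thin.}
\end{equation}
Indeed, in that case $\beta(\varrho)\le\varrho^3\sqrt{\beta(r)}$ for small $\varrho\le r$. Summing \eqref{e:circles} over consecutive dyadic scales gives $|u_r|+|v_r-v_0|\lesssim\sqrt{\beta(r)}$. Hence $\psi\lesssim\sqrt\beta$.

\begin{lemma}\label{l:shape}
There is a $c>0$ such that the following holds for all small $r$. If a path $P$ starts at the identity and takes $q$ to distance at least $r$, then $P[E\sm\{q\}]$ covers an area of at least $c\,r\beta(r)$ of the box
\[
\{(t,v):|t|\le2r,\ |v-C_r(t)|\le2\beta(r)\}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then along a sequence $r\to0$ we have $\beta=\beta(r)>0$, and there are paths that cover only an area $o(r\beta)$ of the box. All $o(1)$ terms below refer to this sequence. We use the coordinates $X=t/r$ and $Y=(v-C_r(t))/\beta$. The part of $E$ over $[-r,r]$ becomes the graph of a function $G$ on $[-1,1]$ with
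\[
G(-1)=G(0)=G(1)=0,\qquad1\lesssim\max|G|\le1 .
\]

At a given time let $(\sigma,a)$ be the position of $q$ in these coordinates, and let $b$ be the slope of the moved copy of $C_r$ at that point. Stop the path when $\max(|\sigma|,|a|,|b|)$ first equals $1/10$. This happens before $q$ reaches distance $r$, and until then the angle of rotation is $O(r)$. By \eqref{e:aff}, the moved copy of $C_r$ is the graph $Y=a+b(X-\sigma)+o(1)$. So the point $(\xi,G(\xi))$ is moved to
\begin{equation}\label{e:shear}
X=\xi+\sigma+o(1),\qquad Y=G(\xi)+a+b\xi+o(1),
\end{equation}
with $\partial X/\partial\xi=1+o(1)$, uniformly in $\xi$ and in time. In particular it stays in the box.

Suppose that $|\sigma|\le\bar\sigma$ up to a certain time. Let $\chi$ be a fixed $C^1$ function with compact support in $\{\bar\sigma<|X|<1-\bar\sigma\}$. Over this support, the region between the initial and the current graph has been swept by $E\sm\{q\}$, so its area is $o(1)$. Hence
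\begin{equation}\label{e:weak}
\int\chi(\xi+\sigma)\big(G(\xi)+a+b\xi\big)\,d\xi=\int\chi G+o(1).
\end{equation}
Apply this to two functions supported in $(1/4,3/4)$ for which $(\int\chi,\int\xi\chi)$ equals $(1,0)$ and $(0,1)$. We get $|a|+|b|\le M|\sigma|+o(1)$ at all times, with an absolute constant $M$. In particular $|\sigma|$ reaches a fixed value $\sigma_0>0$ before the path is stopped.

Fix $0<\eps<\sigma_0/3$. Suppose that $[\xi_1,\xi_2]$ has length at most $\eps$, does not contain $0$, and $|G(\xi_2)-G(\xi_1)|\ge(6M+2)\eps$. Run the path until $|\sigma|=3\eps$. By \eqref{e:shear}, the first and last positions of this subarc are separated by a vertical strip of width $\eps$. The trajectories of its endpoints are separated by a horizontal strip of width $\eps$. By the Poincar\'e--Miranda theorem, the subarc sweeps the intersection of the two strips. This is impossible far enough along the sequence. So the functions $G$ are equicontinuous, and we may assume that they converge uniformly. The limit $G_\infty$ is nonzero and vanishes at $-1,0,1$.

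For small $\eps$ consider the first time when $|\sigma|=\eps$, and pass to a subsequence along which $(\sigma,a,b)$ converges. Then \eqref{e:weak} holds for $G_\infty$ with $\bar\sigma=\eps$ and no error term, and $|a|+|b|\le M|\sigma|$. Divide by $\sigma$, and let $\eps\to0$ so that $a/\sigma$ and $b/\sigma$ converge. We find that the distributional derivative of $G_\infty$ is one and the same affine function on $(-1,0)$ and on $(0,1)$. So $G_\infty$ is a nonzero polynomial of degree at most two with three zeros, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s:main}

\begin{theorem}\label{t:nec}
If an interior point $q$ of a $C^2$ arc $E$ is special for a path $P$, then $\psi$ is thin. If moreover $P$ has modulus $\omega$, then $\omega^{-1}$ is thin.
\end{theorem}

\begin{proof}
The point stays special if we shrink $E$ around it. It is also special for one of the pieces in any finite subdivision of the path. So we may assume that $E$ is a short graph as in Section~\ref{s:slide} and that $P$ stays close to the identity. Then, over a short interval $I$ around $0$, the curves $P(s)E$ are graphs of functions $e_s$ of small slope, and $P(s)q$ stays over the middle half of $I$.

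Let $Z=P[E\sm\{q\}]$. After a reflection, if necessary, we can choose a compact set $F\su P[\{q\}]\sm Z$ as in Section~\ref{s:first}. Since $F$ misses $Z$, we have $P(s(x))q=x$ for $x\in F$.

Take $c$ from Lemma~\ref{l:shape} and let $\eta=\min(1/20,c/128)$. Let $N_k$ be the least number of time intervals, covering the domain of $P$, on each of which the abscissa of $P(s)q$ varies by at most $r_k/100$. For large $k$ let $\ell_{x,k}$ be the function whose graph is the image of the graph of $C_{r_k/4}$ under $P(s(x))$. Put
\[
\de_k=M\beta(r_k/4)+|F|/N_k ,
\]
where $M$ is a large constant. Then $\de_k$ decreases to $0$. Condition (A) follows from \eqref{e:aff}, condition (B) from the definition of $\beta$, and condition (C) from \eqref{e:circles}.

We claim that $\int_Zf_k\gtrsim|F|$ for all large $k$. If the second term of $\de_k$ is the larger one, this is Lemma~\ref{l:time}. Otherwise let $x\in F$, and apply Lemma~\ref{l:shape} with $r=r_k/4$ to $P(s(x))^{-1}\circ P$, run forwards or backwards from $s(x)$. With $\beta=\beta(r_k/4)$, it shows that $Z$ covers an area $cr_k\beta/4$ of
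\[
\{(t,v):|t-x_1|\le r_k,\ |v-\ell_{x,k}(t)|\le4\beta\}.
\]
The part of this set with $|t-x_1|<\eta r_k$ has area at most $cr_k\beta/8$. So $|Z\cap R_{x,k}|\gtrsim r_k\de_k$, and the claim follows.

Put $L_k=\log(1/\de_k)$, and suppose that $\sum k/L_k=\infty$. Fix a large $k_0$, and let $c_k=\max_{k\le m\le K}m/L_m$ for $k_0\le k\le K$. Then $\Gamma\to\infty$ as $K\to\infty$. Whenever $c_k>c_{k+1}$ we have $c_k=k/L_k$. Hence
\[
\sum_k(c_k^2-c_{k+1}^2)L_k\le2\sum_kk(c_k-c_{k+1})\le2k_0\Gamma ,
\]
and so $Q\le2\Gamma^2$ for large $K$. By Proposition~\ref{p:L2}, the part of $Z$ within distance $2r_{k_0}+\de_{k_0}$ of $F$ has area $\gtrsim|F|$, uniformly in $k_0$. This is impossible as $k_0\to\infty$, because $F$ is compact and disjoint from $Z$.

So $\sum k/L_k<\infty$. By Lemma~\ref{l:thin}(a), $\beta$ is thin, and by \eqref{e:betapsi} so is $\psi$. If $P$ has modulus $\omega$, then $\de_k\gtrsim1/N_k\gtrsim\omega^{-1}(c'r_k)$ for some $c'>0$. So $\omega^{-1}$ is thin as well.
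\end{proof}

For the converse statements, suppose that $\omega^{-1}$ is thin, and choose $(\eps_n)$ by Lemma~\ref{l:thin}(c) for some thin $\phi\ge\omega^{-1}$. Then $\la_n\le\omega(19^{-n-1})$ for large $n$. By Lemma~\ref{l:path}(d), the path
\begin{equation}\label{e:P}
P(s)=\rho(p_s,\theta_s)
\end{equation}
has modulus $\omega$. So do Lipschitz paths, and so do finite concatenations of paths with modulus $\omega$.

\begin{theorem}\label{t:suf}
Let $q$ be an interior point of a $C^2$ arc $E$. If $\psi$ and $\omega^{-1}$ are thin, then $q$ is special for a path with modulus $\omega$.
\end{theorem}

\begin{proof}
After a similarity, the osculating circle is the curve of $0$ in the linear or the circular case, and $q=\Phi(0,0)$. Take $\phi=\psi+\omega^{-1}$ and a small $\Sigma$. Then take a small $\la$, and use the path \eqref{e:P} for $T^0=(0,p',[0,\la])$, where $p'(\theta)=\la^3\sin\theta$. This path stays within $O(\la)$ of the identity.

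The set
\[
\Omega=\{\Phi(up',\theta):1/3\le u\le2/3,\ \la/3\le\theta\le2\la/3\}
\]
has area $\approx\la^5\approx|T^0|$ and misses $\W(T^0)$. It lies between the curves of $0$ and $p'$, at distance $\gtrsim\la^4$ from both. Since $\psi(C\la)=o(\la^4)$, it also lies between $P(0)E$ and $P(1)E$. Hence $\Omega\su P[E]$.

A point $z\in E\sm\{q\}$ can reach $\Omega$ only if $|z-q|\lesssim\la$. Let $n\ge0$ be least with $|z-q|>4\la\la_n$, so that $|z-q|\le C\la\la_n$. Then $P(s)z$ is within $\varrho_n=\psi(C\la\la_n)$ of a point $\Phi(p_s,\theta)$ with $2\la\la_n\le|\theta-\theta_s|\lesssim\la$. By Lemma~\ref{l:path}, the latter point lies either in $X(T)$ for some $T$ of generation $n$, or on one of at most $19^n$ fixed curves. So Lemma~\ref{l:area} gives
\[
|\Omega\cap P[E\sm\{q\}]|\lesssim\Sigma\la^5+\la^6+\sum_n19^n\varrho_n ,
\]
with a constant independent of $\Sigma$ and $\la$. We have $\varrho_n\le\sqrt{\psi(C\la)\psi(\la_n)}$, and $\psi(\la_n)\le400^{-n}$ for large $n$. So for fixed $(\eps_n)$ the last sum is $o(\la^5)$. If $\Sigma$ and then $\la$ are small enough, at least half of $\Omega$ is therefore swept by $q$ alone.
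\end{proof}

Theorem~\ref{t:curve} follows from Theorems~\ref{t:nec} and~\ref{t:suf}, using any $\omega$ with thin inverse.

\begin{proof}[Proof of Theorem~\ref{t:modulus}]
By Lemma~\ref{l:thin}(b) and the last two theorems, (b) implies (a), and (a) implies (c). Each of (c) and (d) clearly implies (b).

Each of (e) and (f) implies (b) too. A full circle that is moved far away sweeps its original disc. A full line that is moved to a parallel position across a disc, with the same orientation, sweeps that disc; here we let $\mu$ be area restricted to the disc. In both cases a deleted point must be special on a short arc around it.

It remains to derive (d), (e) and (f) from (a).

(d) After extending $E$ and scaling, we may assume that $E$ has length $2$ and midpoint $q$. Let $S\su[-R,R]^2$ with $R\ge1$. We use the linear case, and we measure windows in the coordinate $t=\tan\theta$. Choose $T^0$ with window $[-R-3,R+3]$ so that its planar image contains $S$. Choose $n$ so that the windows of generation $n$ are shorter than $1$.

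Go through the triangles $T$ of this generation in order. If the window of $T$ meets $[-R,R]$, follow \eqref{e:P} on $I_T$. Otherwise keep $q$ on the axis $t=0$ and move $p$ linearly from one side of $T$ to the other, so that $E$ stays in $\W(T)$. Join these motions by sliding $E$ along its own line.

By Lemma~\ref{l:path}(b), the point $q$ covers $S$. The segment stays in the strip $|t|\le R+2$, which misses $\W(T^0)$. By Lemma~\ref{l:area}, $E\sm\{q\}$ sweeps an area $O(\Sigma|T^0|)$, and $\Sigma$ is as small as we wish.

(e) Rotations about the center sweep no area, so we only have to move the center along a given segment. Divide the segment into pieces $[p,p']$ of length $d$. Each piece gives a triangle $T^0=(p,p',J)$ with $|J|=\pi-\alpha$. We have $|T^0|\le2d$ and $|\W(T^0)|\lesssim\alpha d$. By Lemma~\ref{l:area}, the punctured circle sweeps an area of at most $C\alpha d+C_\alpha(\Sigma d+d^2)$ along the corresponding path \eqref{e:P}. Sum over the pieces, and choose first $\alpha$ and then $\Sigma$ and $d$ small.

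(f) After inserting an intermediate position if necessary, we can choose coordinates in which both oriented lines point to the right. Take $R$ so that $\mu$ gives little mass to $\{|t|>R\}$. Consider the line that meets the first line at $t=-R$ and the second at $t=R$. With the given lines it forms two triangles with window $[-R,R]$. Follow \eqref{e:P} for each of them, and slide along the lines as needed. By Lemma~\ref{l:area}, the punctured line sweeps an area $O(\Sigma)$ inside the strip $|t|\le R$. Absolute continuity of $\mu$ completes the proof.
\end{proof}

\section{Application: area versus length for a circle with two gaps}\label{s:app}

\begin{proof}[Proof of Theorem~\ref{t:length}]
\emph{Upper bound.} The straight translation sweeps a bounded area, so we may assume that $\log L$ exceeds a large multiple of $\log^2(1/b)$. Let $n$ be the largest integer with $10\cdot12^n\le L$. Put $\eps=\log(\pi/b)/n\le1/10$ and $d=4^{-n}$.

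Divide the unit segment into $4^n$ pieces. Each piece gives a triangle $T^0$ with $d(T^0)=d$ and a window of length $\pi-\eps$. Subdivide $n$ times, now using only $T_1,T_2,T_3$ as children. The final windows are shorter than $b$. For each final triangle, rotate the gaps over its window and translate the center from one side to the other. The total length of this path is at most $10\cdot12^n\le L$.

The total area of the triangles does not increase from one generation to the next. The estimates of Lemma~\ref{l:cut} and \eqref{e:transfer} hold for these three children with absolute constants. So each piece contributes an area $O(\eps d+n\eps^2d+3^nd^2)$. The sum over the pieces is $O(n\eps^2)=O(\log^2(1/b)/\log L)$.

\emph{Lower bound.} Let $Z=P[E_b]$. We may assume that $|Z|\le10^{-5}$. Stop the path when the center first reaches distance $1/100$, and rotate the picture so that this displacement points upwards. After a vertical shift, let $e_s$ be the upper arc of the moving circle over $I=[-1/20,1/20]$. Between the first and the last of these arcs, over $[-1/100,1/100]$, choose a set $F$ as in Section~\ref{s:first} that misses $Z$ and has $|F|\ge10^{-4}$.

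Take $\eta=1/20$, $k_0=2$ and $\ell_{x,k}=\ell_x$. Let $K$ be the largest integer with $r_K\ge1000b$. Split the path into $N=\lceil L/b\rceil$ pieces of length at most $b$. During each piece at most one gap meets the graph of $e_s$, and it stays in a vertical strip of width $3b$. So Lemma~\ref{l:time} applies for $2\le k\le K$, with all $\de_k$ equal to $|F|/N$.

Let $c_k=1$. For small $b$ we have $\Gamma=K-1\approx\log(1/b)$ and $Q\lesssim\Gamma^2+\log L$. Proposition~\ref{p:L2} now gives
\[
|Z|\gtrsim\frac{\log^2(1/b)}{\log^2(1/b)+\log L}.\qedhere
\]
\end{proof}

\end{document}
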